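\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Decision Problem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{algo}[thm]{Algorithm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\UIP}{\mathsf{UIP}}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\GI}{\mathsf{GI}}
\newcommand{\LIP}{\mathsf{LIP}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vertset}{vert}

\title{The complexity of unimodular equivalence of lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

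\begin{document}

\begin{abstract}
We show that deciding unimodular equivalence of lattice polytopes in variable dimension is polynomial-time equivalent to deciding permutation equivalence of linear codes over the rings $\Z/N$. The problem was known to be at least as hard as graph isomorphism, but no matching upper bound was available. It keeps its full difficulty for simplices with $0/1$ vertices and for reflexive simplices, and it reduces in polynomial time to the isomorphism problem for Euclidean lattices. We also compute a canonical form of a lattice polytope in time singly exponential in the number of vertices. For $d$-dimensional simplices this replaces the worst-case factor $d^{O(d)}$ by $2^{O(d)}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and earlier results}

Lattice polytopes are classified up to unimodular equivalence. Any program that builds or searches a database of them must therefore recognize when two polytopes are equivalent, see \cite{KS,GK,ABS}. In fixed dimension this takes polynomial time. Much less has been known when the dimension is a part of the input.

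Two lattice polytopes $P,Q\subset\R^d$ are \emph{equivalent} if $Q=UP+z$ for some $U\in\GL_d(\Z)$ and $z\in\Z^d$. Following Liu and Cai \cite{LC}, we call the associated decision problem the \emph{unimodular isomorphism problem}.

\begin{prob}[$\UIP$]
Given $d$ and the vertices of two $d$-dimensional lattice polytopes in $\R^d$, decide whether the polytopes are equivalent.
\end{prob}

\begin{ex}\label{ex:white}
For coprime integers $0<p<q$ consider the tetrahedron
\[
T(p,q)=\conv\bigl((0,0,0),(1,0,0),(0,0,1),(p,q,1)\bigr).
\]
The tetrahedra $T(1,5)$ and $T(2,5)$ have the same volume and the same affine type. To tell them apart, evaluate the functions $1,x_1,x_2,x_3$ at the four vertices. The resulting vectors
\[
(1,1,1,1),\quad (0,1,0,p),\quad (0,0,0,q),\quad (0,0,1,1)
\]
generate a lattice $L\subset\Z^4$ with $\Z^4/L\cong\Z/q$, and the four unit vectors have classes $p,-p,-1,1$. For $T(2,5)$ these classes are distinct, and for $T(1,5)$ they are not. By Lemmas~\ref{lem:dictionary} and~\ref{lem:multiset} below, the two tetrahedra are inequivalent.
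\end{ex}

For decision problems $\mathsf A$ and $\mathsf B$, write $\mathsf A\le\mathsf B$ if there is a polynomial-time many-one reduction from $\mathsf A$ to $\mathsf B$. Let $\GI$ denote graph isomorphism, which is solvable in quasi-polynomial time by Babai's theorem \cite{Babai}. Let $\LIP$ denote the problem of deciding whether two Euclidean lattices, given by rational Gram matrices, are isometric. The following has been known.

\begin{itemize}
\item Congruence of polytopes and combinatorial isomorphism of polytopes are $\GI$-complete, by results of Akutsu \cite{Akutsu} and of Kaibel and Schwartz \cite{KaSch}.
\item Liu and Cai \cite{LC} proved that $\GI\le\UIP$ and gave a statistical zero-knowledge proof system for $\UIP$. Their work leaves open whether $\UIP$ is $\GI$-complete, like the two problems above.
\item For polytopes with $n$ vertices one can solve $\UIP$ by trying all ordered $(d+1)$-tuples of vertices. One can also attach to each polytope the quadratic form used in \cite{LC} and list all isometries between the two forms with the $d^{O(d)}$-time algorithm of Haviv and Regev \cite{HR}. Neither method gives a singly exponential bound, even for simplices.
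\end{itemize}

\subsection{Our contribution}

We show that the complexity of $\UIP$ is that of a problem from coding theory. A \emph{code} of length $n$ over $\Z/N$ is a subgroup of $(\Z/N)^n$.

\begin{prob}[$\CE$]
Given $N\ge2$ in binary and generators of two codes of length $n$ over $\Z/N$, decide whether some permutation of the coordinates maps the first code onto the second.
\end{prob}

For prime $N$ this is the classical permutation code equivalence problem. It is $\GI$-hard already for $N=2$ \cite{PR}, and over fields it can be solved with $2^{n+o(n)}$ operations \cite{BCGQ}. To our knowledge, neither a reduction to $\GI$ nor a $2^{o(n)}$-time algorithm is known, even for binary codes. The presumed hardness of code equivalence is the basis of the signature scheme LESS \cite{LESS}.

\begin{thm}[Complexity of unimodular equivalence]\label{thm:main}
Each of the following problems reduces to each of the others by a polynomial-time many-one reduction.
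\begin{enumerate}
\item $\UIP$.
\item $\UIP$ restricted to simplices with vertices in $\{0,1\}^d$.
\item $\UIP$ restricted to reflexive simplices.
\item $\CE$.
\end{enumerate}
\end{thm}

A simplex as in (2) has $d+1$ facets and no lattice points other than its vertices. So $\UIP$ does not become easier if the input is written in unary, or if it includes all facets and all lattice points. The theorem also turns the question of $\GI$-completeness into a question about codes.

\begin{cor}\label{cor:main}\
\begin{enumerate}
\item $\UIP$ is $\GI$-complete if and only if $\CE\le\GI$. In that case permutation code equivalence over every prime field is solvable in quasi-polynomial time.
\item If $\UIP$ for $d$-dimensional simplices is solvable in time $2^{o(d)}$ times a polynomial in the input length, then equivalence of binary codes of length $n$ is decidable in time $2^{o(n)}$.
\end{enumerate}
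\end{cor}

Our second result bounds $\UIP$ from above by lattice isomorphism. Bennett and Win \cite{BW} reduced code equivalence to $\LIP$ over prime fields of polynomially bounded order. The moduli that come from polytopes can be composite and exponentially large, and our reduction allows both.

\begin{thm}\label{thm:lip}
One has $\CE\le\LIP$, and hence $\UIP\le\LIP$.
\end{thm}

Our third result is an algorithm. A \emph{canonical form} assigns to each lattice polytope $P$ an equivalent polytope $\kappa(P)$ in such a way that $\kappa(P)=\kappa(Q)$ whenever $P$ and $Q$ are equivalent.

\begin{thm}\label{thm:algorithm}
There is a deterministic algorithm that computes a canonical form of a $d$-dimensional lattice polytope with $n$ vertices and input length $S$ in time
\[
\binom{n}{d+1}\,2^{O(d)}\,S^{O(1)}\ \le\ 2^{O(n)}\,S^{O(1)}.
\]
Likewise, $\CE$ for codes of length $n$ is solvable in time $2^{O(n)}S^{O(1)}$.
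\end{thm}

The running time is $2^{O(d)}S^{O(1)}$ whenever $n=O(d)$, in particular for simplices. By Corollary~\ref{cor:main}, the exponent $O(d)$ cannot be lowered to $o(d)$ without a subexponential algorithm for binary code equivalence.

All our hardness statements are reductions, and we do not prove that $\UIP\not\le\GI$. Such a proof would separate $\mathsf P$ from $\mathsf{NP}$. We also do not know whether $\CE$ reduces to its special case of prime $N$.

Theorems~\ref{thm:main}, \ref{thm:lip} and~\ref{thm:algorithm} are proved in Sections~\ref{sec:codes}, \ref{sec:lip} and~\ref{sec:algo}, respectively. Section~\ref{sec:gi} describes a class of polytopes on which $\UIP$ is $\GI$-complete. This class contains all the instances constructed in \cite{LC}.

\section{Basic notions and background results}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$. For a finite set $X$, the unit vectors of $\Z^X$ are $e_x$, $x\in X$, and $\one$ is their sum. We use the standard inner product on $\R^X$ and write $\Lambda^*$ for the dual of a full-rank lattice $\Lambda$. The \emph{saturation} of a lattice $L\subseteq\Z^X$ is $\overline L=\R L\cap\Z^X$.

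A bijection $\sigma\colon X\to X'$ acts on vectors by $e_x\mapsto e_{\sigma(x)}$. Lattices $L\subset\R^X$ and $L'\subset\R^{X'}$ are \emph{permutation equivalent}, written $L\sim L'$, if $\sigma L=L'$ for some such $\sigma$.

A full-dimensional lattice polytope is \emph{reflexive} if it has an interior lattice point at lattice distance one from every facet. We do not require this point to be the origin.

Hermite and Smith normal forms of integer matrices are computable in polynomial time \cite{KB}. We use this without comment to find bases, dual lattices, kernels and indices, and to extend a primitive vector to a basis.

\subsection{The lattice of a polytope}

Let $P\subset\R^d$ be a $d$-dimensional lattice polytope. Let $V_P$ be the matrix with columns $(1,v)^{\mathsf T}$, $v\in\vertset(P)$. Its $d+1$ rows are linearly independent. They form a basis of a lattice
\[
L(P)\subseteq\Z^{\vertset(P)},
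\]
which consists of the restrictions of integral affine functions to the vertices. The next two lemmas are standard. For simplices they amount to the correspondence with finite abelian groups, which Batyrev and Hofscheier \cite{BH} used to relate lattice simplices to codes.

\begin{lem}\label{lem:dictionary}\
\begin{enumerate}
\item Two $d$-dimensional lattice polytopes $P,Q\subset\R^d$ are equivalent if and only if $L(P)\sim L(Q)$.
\item Let $L\subseteq\Z^n$ be a full-rank lattice containing $\one$. Then $L$ has a basis of the form $\one,r_1,\dots,r_{n-1}$. For any such basis, the columns of the matrix with rows $r_1,\dots,r_{n-1}$ are the vertices of a lattice simplex $P\subset\R^{n-1}$ with $L(P)=L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $L(P)\sim L(Q)$ if and only if the vertices can be ordered so that $V_Q=UV_P$ for some $U\in\GL_{d+1}(\Z)$. Both $V_P$ and $V_Q$ have first row $\one$, and the rows of $V_P$ are independent. So the first row of any such $U$ is $(1,0,\dots,0)$. The matrices in $\GL_{d+1}(\Z)$ with this first row represent exactly the affine unimodular maps of $\R^d$.

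(2) The vector $\one$ is primitive in $\Z^n$, hence in $L$, so it extends to a basis. The basis matrix is nonsingular, which means that the $n$ points in question are affinely independent. This matrix is $V_P$.
\end{proof}

For a lattice $L\subseteq\Z^X$, define the \emph{multiplicity function} on the group $\Z^X/L$ by
\[
\mu_L(a)=|\{x\in X: e_x+L=a\}|.
\]

\begin{lem}\label{lem:multiset}
Lattices $L\subseteq\Z^X$ and $L'\subseteq\Z^{X'}$ satisfy $L\sim L'$ if and only if there is a group isomorphism $\psi\colon\Z^X/L\to\Z^{X'}/L'$ with $\mu_{L'}\circ\psi=\mu_L$.
\end{lem}

\begin{proof}
A bijection $\sigma$ with $\sigma L=L'$ induces such a $\psi$. Conversely, given $\psi$, the equality of multiplicities lets us choose a bijection $\sigma$ with $\psi(e_x+L)=e_{\sigma(x)}+L'$ for all $x$. Then $\psi(y+L)=\sigma y+L'$ for every $y\in\Z^X$. As $\psi$ is injective, $y\in L$ if and only if $\sigma y\in L'$.
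\end{proof}

If $P$ is a simplex with $n$ vertices, we also use the dual lattice
\[
\Lambda(P)=L(P)^*=V_P^{-1}\Z^n\supseteq\Z^n.
\]
Its elements have integer coordinate sums. Those with sum $1$ are the barycentric coordinates, with respect to $P$, of the points of $\Z^{n-1}$. By Lemma~\ref{lem:dictionary}, simplices $P$ and $Q$ are equivalent if and only if $\Lambda(P)\sim\Lambda(Q)$. Moreover, every lattice $\Lambda\supseteq\Z^n$ in $\R^n$ with integer coordinate sums equals $\Lambda(P)$ for a simplex $P$ that can be computed in polynomial time.

\subsection{Two algorithmic tools}

A vector of a lattice is \emph{Voronoi-relevant} if the hyperplane bisecting it defines a facet of the Voronoi cell of the origin. Classically, a lattice of rank $r$ has at most $2(2^r-1)$ such vectors, and they generate the lattice.

\begin{thm}[Micciancio--Voulgaris \cite{MV}]\label{thm:mv}
Given a basis of a full-rank lattice in $\Z^r$ with input length $S$, all its Voronoi-relevant vectors can be computed deterministically in time $2^{O(r)}S^{O(1)}$.
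\end{thm}

An \emph{object} over a finite set $X$ is built from the elements of $X$ by repeatedly forming finite sets and tuples. Bijections defined on $X$ act on objects in the obvious way.

\begin{thm}[Schweitzer--Wiebking \cite{SW}]\label{thm:sw}
Given an explicitly listed object $O$ of size $S$ over a set $X$ with $r$ elements, one can compute deterministically, in time $2^{O(r)}S^{O(1)}$, a bijection $\tau\colon X\to[r]$ such that $\tau O$ depends only on the isomorphism class of $(X,O)$.
\end{thm}

A vector $y\in\Z^X$ can be encoded as a tuple of subsets of $X$. The first subset is the set of positions at which $y$ is negative. The following ones record, for each binary digit of the absolute values, the positions at which that digit equals $1$. This encoding commutes with bijections of $X$. Thus Theorem~\ref{thm:sw} applies to tuples of finite subsets of $\Z^X$, and we call $\tau O$ the \emph{canonical relabeling} of $O$.

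\section{Reductions between polytopes and codes}\label{sec:codes}

We identify a code $C\subseteq(\Z/N)^n$ with its preimage in $\Z^n$, which is a lattice containing $N\Z^n$. Two codes are equivalent if and only if their preimages are permutation equivalent.

\subsection{From polytopes to codes}

The lattice $L(P)$ has full rank only when $P$ is a simplex. In general we choose a modulus for which no information is lost.

\begin{prop}\label{prop:tocodes}
One has $\UIP\le\CE$.
\end{prop}

\begin{proof}
We may assume that $P$ and $Q$ both have $n$ vertices. Put $L=L(P)$ and $L'=L(Q)$. Compute integer vectors spanning the orthogonal complement of $L$, and do the same for $L'$. Let the integer $B$ bound the absolute values of all entries of these vectors and of $V_P$ and $V_Q$. Set
\[
N=[\overline L:L]\cdot[\overline{L'}:L']\cdot(nB^2+1).
\]
This number is computable in polynomial time. By Lemma~\ref{lem:dictionary}, it suffices to show that for every permutation $\sigma$,
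\[
\sigma L=L'\quad\Longleftrightarrow\quad \sigma L+N\Z^n=L'+N\Z^n.
\]

The forward implication is clear. Assume the equality on the right and let $b$ be a row of $V_P$. Write $\sigma b=l+Nz$ with $l\in L'$ and $z\in\Z^n$. For each of the chosen vectors $w$ orthogonal to $L'$, the integer $\langle\sigma b,w\rangle=N\langle z,w\rangle$ has absolute value at most $nB^2<N$. It therefore vanishes. Hence $z\in\overline{L'}$, so $Nz\in L'$ and $\sigma b\in L'$. This proves $\sigma L\subseteq L'$. The opposite inclusion follows by symmetry.
\end{proof}

\subsection{From codes to $0/1$ simplices}

By Lemma~\ref{lem:dictionary}, we need a lattice with a basis of $0/1$ vectors that includes $\one$. We obtain it by replacing each coordinate of the code with a block of weighted coordinates. The basis will depend on the order of the coordinates, but the permutation class of the lattice will not.

\begin{prop}\label{prop:01}
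From a code $C\subseteq(\Z/N)^n$ one can compute in polynomial time a full-dimensional simplex $P_C$ with $0/1$ vertices. Its dimension depends only on $n$ and $N$. Two codes $C,C'\subseteq(\Z/N)^n$ are equivalent if and only if $P_C$ and $P_{C'}$ are equivalent.
\end{prop}

\begin{proof}
Let $k=\lceil\log_2N\rceil$ and $M=n(2k+2)$. Consider the sequence of weights
\[
(w_1,\dots,w_s)=(1,\,-1,\,\underbrace{1,\dots,1}_{M},\,-M,\,-2,\,2,\,-4,\,4,\,\dots,\,-2^k,\,2^k).
\]
It has the following properties.
\begin{enumerate}[label=(\alph*)]
\item The weights sum to zero.
\item For each $j\ge2$ there is a set $J_j\subseteq[j-1]$ with $w_j+\sum_{l\in J_j}w_l=0$. For the weight $-2^r$ with $r\ge1$, use two ones together with the weights $2^i$, $1\le i<r$. The other cases are immediate.
\item Every integer in $[0,N]$ is the sum of a subsequence, by binary expansion.
\item The weight $1$ occurs $M+1$ times, and there are $2k+2$ other terms.
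\end{enumerate}
Let $L\subseteq\Z^n$ be the preimage of $C$. Define a surjective homomorphism
\[
\pi\colon\Z^{[n]\times[s]}\to\Z^n,\qquad \pi(e_{ij})=w_je_i,
\]
and put $\widetilde L=\pi^{-1}(L)$. This lattice has full rank.

We first construct a basis of $\widetilde L$. Consider the $0/1$ vectors
\[
b_{ij}=e_{ij}+\sum_{l\in J_j}e_{il}\qquad(i\in[n],\ 2\le j\le s).
\]
By (b) they lie in $\ker\pi$. Together with $e_{11},\dots,e_{n1}$ they form a unitriangular basis of $\Z^{[n]\times[s]}$. Since $\pi(e_{i1})=e_i$, the $b_{ij}$ form a basis of $\ker\pi$. By (a) we have $\one\in\ker\pi$. Among the $b_{ij}$, only $b_{1s}$ has a nonzero coordinate at $(1,s)$, so its coefficient in the expansion of $\one$ equals $1$. Replacing $b_{1s}$ by $\one$ therefore gives another basis of $\ker\pi$.

Because $N\Z^n\subseteq L$, the Hermite normal form gives a basis of $L$ with all entries in $[0,N]$. By (c), each of its vectors has a $0/1$ preimage under $\pi$. These $n$ preimages and our basis of $\ker\pi$ form a basis of $\widetilde L$. It consists of $0/1$ vectors and includes $\one$. Lemma~\ref{lem:dictionary}(2) now yields a simplex $P_C$ with vertices in $\{0,1\}^{ns-1}$ and $L(P_C)=\widetilde L$. As $s=O(n\log N)$, the construction takes polynomial time.

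It remains to show that $L\sim L'$ if and only if $\widetilde L\sim\widetilde{L'}$, where $L'$ is the preimage of $C'$. If $\sigma L=L'$, then $(i,j)\mapsto(\sigma(i),j)$ maps $\widetilde L$ onto $\widetilde{L'}$. For the converse, use $\pi$ to identify $\Z^{[n]\times[s]}/\widetilde L$ with $\Z^n/L$. The class of $e_{ij}$ becomes $w_je_i+L$. By (d), exactly $n(2k+2)=M$ pairs $(i,j)$ have $w_j\ne1$. Consequently
\[
(M+1)\mu_L(a)\le\mu_{\widetilde L}(a)\le(M+1)\mu_L(a)+M
\]
for every $a\in\Z^n/L$, that is,
\[
\mu_L(a)=\Bigl\lfloor\frac{\mu_{\widetilde L}(a)}{M+1}\Bigr\rfloor.
\]
The same formula holds for $L'$. A group isomorphism that matches $\mu_{\widetilde L}$ with $\mu_{\widetilde{L'}}$ thus matches $\mu_L$ with $\mu_{L'}$, and Lemma~\ref{lem:multiset} completes the proof.
\end{proof}

\subsection{From simplices to reflexive simplices}

Haase and Melnikov \cite{HM} showed that every lattice polytope is a face of a reflexive polytope. We need a version for simplices in which the construction has polynomial size and the face can be recognized intrinsically.

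\begin{prop}\label{prop:reflexive}
$\UIP$ for simplices reduces in polynomial time to $\UIP$ for reflexive simplices.
\end{prop}

\begin{proof}
Let $P$ and $Q$ be simplices with $n$ vertices and let $N=|\det V_P\det V_Q|$. Then $N\Lambda(P)$ and $N\Lambda(Q)$ lie in $\Z^n$. Let $a$ be the least integer with $2^a>\max(n,N)$, and put $K=2^aN$. Write $K-n-1=qN+r$ with $0\le r<N$. Then $0\le q,r<2^a$ and
\[
1=\frac nK+\Bigl(\frac1K+\frac q{2^a}+\frac r{2^aN}\Bigr).
\]
Expanding $q$ and $r$ in binary turns the expression in parentheses into a sum of at most $2a+1$ unit fractions whose denominators divide $K$. In this sum, replace every term $1/K$ by two terms $1/(2K)$. We obtain positive divisors $k_1,\dots,k_m$ of $2K$, with $m=n+O(a)$, such that
\begin{equation}\label{eq:egypt}
\sum_{i=1}^m\frac1{k_i}=1,\qquad k_i=K\iff i\le n,\qquad k_m=2K.
\end{equation}

Put $\omega=(1/k_1,\dots,1/k_m)$ and
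\[
\Lambda_P=\bigl(\Lambda(P)\times\Z^{m-n}\bigr)+\Z\omega .
\]
This lattice contains $\Z^m$ and has integer coordinate sums. So we can compute a simplex $\widehat P$ with $\Lambda(\widehat P)=\Lambda_P$. Define $\Lambda_Q$ and $\widehat Q$ in the same way, with the same $\omega$.

For each $i$, the function $\beta\mapsto k_i\beta_i$ is integer-valued on $\Lambda_P$. In barycentric coordinates it vanishes on the $i$-th facet of $\widehat P$ and equals $1$ at the interior lattice point $\omega$. Hence $\widehat P$ is reflexive. It also follows that an element of $\Lambda_P$ with positive coordinates satisfies $\beta_i\ge1/k_i$ for all $i$. Thus $\omega$ is the only such element with coordinate sum $1$.

Next we check that
\begin{equation}\label{eq:face}
\Lambda_P\cap(\R^n\times\{0\})=\Lambda(P)\times\{0\}.
\end{equation}
Suppose that $\lambda+j\omega$ belongs to the left-hand side, with $\lambda\in\Lambda(P)\times\Z^{m-n}$ and $j\in\Z$. Its last coordinate is zero, so $2K$ divides $j$ and $j\omega\in\Z^m$. This gives one inclusion, and the other is obvious. All of the above holds for $Q$ as well.

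A permutation of $[n]$ mapping $\Lambda(P)$ onto $\Lambda(Q)$, extended by the identity, fixes $\omega$ and maps $\Lambda_P$ onto $\Lambda_Q$. Conversely, let a permutation $\sigma$ of $[m]$ map $\Lambda_P$ onto $\Lambda_Q$. The uniqueness of $\omega$ gives $\sigma\omega=\omega$. By \eqref{eq:egypt}, $\sigma$ preserves $[n]$, and by \eqref{eq:face} its restriction maps $\Lambda(P)$ onto $\Lambda(Q)$. Therefore $P$ and $Q$ are equivalent if and only if $\widehat P$ and $\widehat Q$ are.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:tocodes}, \ref{prop:01} and~\ref{prop:reflexive} give $(1)\le(4)\le(2)\le(3)$, and (3) is a special case of (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) follows from Theorem~\ref{thm:main}, the $\GI$-hardness of $\CE$ \cite{PR}, and Babai's theorem.

For (2), let $L\subseteq\Z^n$ be the preimage of a binary code and put
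\[
\widehat L=\{(y,z)\in\Z^n\times\Z^n: y+z\in L\}.
\]
This lattice contains $\one$, since $2\Z^n\subseteq L$. We have $\Z^{2n}/\widehat L\cong\Z^n/L$, and under this isomorphism $\mu_{\widehat L}=2\mu_L$. By Lemmas~\ref{lem:dictionary} and~\ref{lem:multiset}, equivalence of binary codes of length $n$ reduces in polynomial time to equivalence of simplices of dimension $2n-1$.
\end{proof}

\section{Reduction to the isomorphism problem for Euclidean lattices}\label{sec:lip}

An isometry between the preimages of two codes need not respect the coordinate axes. As in \cite{BW}, the remedy is to add coordinates until the shortest vectors lie on the axes. Plain repetition would make the dimension polynomial in $N$. Multiplying by powers of two makes it polynomial in $\log N$.

Write $\|x\|$ for the distance from $x\in\R$ to the nearest integer.

\begin{lem}\label{lem:doubling}
Let $2\le N\le2^k$ and let $c$ be an integer not divisible by $N$. Then $\|2^rc/N\|\ge1/4$ for some $0\le r\le k-1$.
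\end{lem}

\begin{proof}
If $\|x\|<1/4$, then $\|2x\|=2\|x\|$. So if the claim failed, we would have
\[
\tfrac14>\|2^{k-1}c/N\|=2^{k-1}\|c/N\|\ge2^{k-1}/N\ge\tfrac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Let $k=\lceil\log_2N\rceil$ and $s=32k$. Let $m_1,\dots,m_s$ list each of the numbers $1,2,\dots,2^{k-1}$ exactly $32$ times, with $m_1=1$. Put $X=[n]\times[s]$. For a code $C\subseteq(\Z/N)^n$ with preimage $L$, define the lattice
\[
\Gamma(C)=\Z^X+\bigl\{(m_jc_i/N)_{(i,j)\in X}: c\in L\bigr\}.
\]
A vector of $\Gamma(C)\setminus\Z^X$ comes from some $c\notin N\Z^n$. By Lemma~\ref{lem:doubling}, it has at least $32$ coordinates of absolute value at least $1/4$. Hence every nonzero $y\in\Gamma(C)$ other than the vectors $\pm e_x$ satisfies $|y|^2\ge2$.

Let $A$ be the adjacency matrix of the following connected weighted graph on $X$. For $1\le j<s$, join $(i,j)$ to $(i,j+1)$ by an edge of weight $j+1$. For $i\ne i'$, join $(i,1)$ to $(i',1)$ by an edge of weight $1$. The row sums of $A$ are at most $n+2s$. So the quadratic form
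\[
f(y)=|y|^2+\frac{y^{\mathsf T}Ay}{4(n+2s)}
\]
satisfies $f(y)\ge\frac34|y|^2$. We have $f(\pm e_x)=1$, while $f\ge3/2$ on all other nonzero vectors of $\Gamma(C)$. A Gram matrix of $(\Gamma(C),f)$ is computable in polynomial time. We claim that $C$ and $C'$ are equivalent if and only if $(\Gamma(C),f)$ and $(\Gamma(C'),f)$ are isometric.

If $\sigma C=C'$, then $(i,j)\mapsto(\sigma(i),j)$ induces an isometry. Conversely, an isometry $g$ maps shortest vectors to shortest vectors. Thus $g(e_x)=\varepsilon_xe_{\tau(x)}$ for a permutation $\tau$ of $X$ and signs $\varepsilon_x$. Comparing inner products gives
\[
A_{xx'}=\varepsilon_x\varepsilon_{x'}A_{\tau(x)\tau(x')}.
\]
Since $A$ is nonnegative, $\tau$ is an automorphism of the weighted graph, and adjacent vertices have equal signs. By connectedness all signs agree. Replacing $g$ by $-g$ if necessary, we may assume that they are positive.

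The edges of weight at least $2$ form $n$ disjoint paths. Each has at least two edges, and the weights increase strictly along it. Hence $\tau(i,j)=(\sigma(i),j)$ for a permutation $\sigma$ of $[n]$. Finally, $m_1=1$ gives
\[
L=\{(Ny_{11},\dots,Ny_{n1}): y\in\Gamma(C)\},
\]
and the same holds for $C'$. So $\sigma C=C'$. This proves $\CE\le\LIP$, and Proposition~\ref{prop:tocodes} gives $\UIP\le\LIP$.
\end{proof}

\section{The algorithm for canonical forms}\label{sec:algo}

A Hermite normal form depends on the order of the coordinates, which is why a direct approach runs through ordered tuples of vertices. We choose only an unordered affine basis. The ambient lattice is then described by its Voronoi-relevant vectors in barycentric coordinates, a generating set that does not depend on any order. Voronoi-relevant vectors were used as an invariant generating set, for quadratic forms, in \cite{DHVW}. The enumeration of unordered bases follows Babai's algorithm for codes over fields \cite{BCGQ}.

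\begin{algo}[Canonical form of a lattice polytope]\label{algo:canon}\
\begin{enumerate}[label=\textbf{Step \arabic*:},leftmargin=5em]
\item[\textbf{Input:}] The vertices of a $d$-dimensional lattice polytope $P\subset\R^d$.
\item[\textbf{Output:}] The vertices of a lattice polytope $\kappa(P)\subset\R^d$.
\item For every affinely independent set $B$ of $d+1$ vertices, do the following.
\begin{enumerate}[label=\textbf{\alph*.}]
\item Let $V_B$ be the submatrix of $V_P$ with the columns indexed by $B$. Compute the integer matrix $A_B=|\det V_B|\,V_B^{-1}$, viewed as a map $\Z^{d+1}\to\Z^B$.
\item Compute the set $R_B$ of Voronoi-relevant vectors of the lattice $A_B\Z^{d+1}$, and the set $W_B$ of columns of $A_BV_P$.
\item Compute the canonical relabeling of the object $(R_B,W_B)$ over $B$.
\end{enumerate}
\item Write each relabeled pair as a pair of sorted lists, and select the lexicographically smallest pair $(R,W)$.
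\item Let $\Gamma$ be the lattice generated by $R$, and let $D$ be the common coordinate sum of the vectors in $W$. Using a fixed deterministic procedure with input $(R,W)$, extend the functional $\ell_0=\langle\one,\cdot\rangle/D$ to a basis $\ell_0,\dots,\ell_d$ of $\Gamma^*$.
\item Return the points $(\ell_1(w),\dots,\ell_d(w))$, $w\in W$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
We first show that Step~3 makes sense and that $\kappa(P)$ is equivalent to $P$. The selected pair is $(\tau R_B,\tau W_B)$ for some $B$ and some bijection $\tau\colon B\to[d+1]$. Since Voronoi-relevant vectors generate their lattice, $\tau A_B$ is an isomorphism from $\Z^{d+1}$ onto $\Gamma$. The first row of $V_B$ is $\one$, so
\[
\langle\one,\tau A_By\rangle=|\det V_B|\,y_0\qquad\text{for all } y=(y_0,\dots,y_d)\in\Z^{d+1}.
\]
Hence all vectors of $W$ have coordinate sum $D=|\det V_B|$, and $\ell_0(\tau A_By)=y_0$. In particular $\ell_0$ is a primitive element of $\Gamma^*$. The map
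\[
y\mapsto\bigl(\ell_0(\tau A_By),\dots,\ell_d(\tau A_By)\bigr)
\]
is an automorphism of $\Z^{d+1}$ that preserves $y_0$. It restricts to an affine unimodular map from $P$ onto $\kappa(P)$.

Now let $\varphi$ be an affine unimodular map from $P$ onto $Q$, represented by $U\in\GL_{d+1}(\Z)$. Identify each $B$ with $\varphi(B)$ by means of $\varphi$. Then $V_{\varphi(B)}=UV_B$, and so $A_{\varphi(B)}U=A_B$. It follows that $B$ and $\varphi(B)$ give the same lattice and the same set $W_B$ in Step~1b. They also give the same set $R_B$, because a relabeling of coordinates is an isometry. By Theorem~\ref{thm:sw}, Step~1 produces the same collection of pairs for $P$ and for $Q$. The remaining steps depend only on this collection, so $\kappa(P)=\kappa(Q)$.

There are at most $\binom n{d+1}$ sets $B$. For each of them, $R_B$ has fewer than $2^{d+2}$ elements. Each element has length at most twice the covering radius, and therefore has polynomial bit length. By Theorems~\ref{thm:mv} and~\ref{thm:sw}, Step~1 takes time $2^{O(d)}S^{O(1)}$ for each $B$. Each comparison in Step~2, and Steps~3 and~4, obey the same bound. As $\binom n{d+1}\le2^n$ and $d<n$, the stated running time follows.

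For codes, compute the Voronoi-relevant vectors of the two preimages in $\Z^n$. A permutation maps one preimage onto the other if and only if it maps one of these sets onto the other. So it suffices to compare their canonical relabelings, which takes time $2^{O(n)}S^{O(1)}$.
\end{proof}

\section{Polytopes for which graph isomorphism suffices}\label{sec:gi}

For a lattice polytope $P$ with $n$ vertices, let $e(P)$ be the exponent of the finite group $\overline{L(P)}/L(P)$. By the Smith normal form of $V_P$, we have $e(P)=1$ if and only if the vertices of $P$ affinely generate $\Z^d$. Let $C(P)$ be the image of $L(P)$ in $(\Z/e(P))^n$, and let $C(P)^\perp$ be its annihilator under the standard bilinear form. Borrowing a term from coding theory, we say that $P$ has \emph{trivial hull} if $C(P)\cap C(P)^\perp=0$. This holds in particular when $e(P)=1$.

The next proof combines two known uses of projection matrices, for polyhedra in \cite{BDPRS} and for codes over fields in \cite{BOS}.

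\begin{prop}\label{prop:hull}
$\UIP$ restricted to polytopes with trivial hull is $\GI$-complete. In particular, it is solvable in quasi-polynomial time.
\end{prop}

\begin{proof}
The polytopes in the reduction of Liu and Cai \cite[Section~3]{LC} have $0,e_1,\dots,e_d$ among their vertices. They satisfy $e(P)=1$, so the restricted problem is $\GI$-hard.

For the converse, we may assume that $P$ and $Q$ both have $n$ vertices and that $e(P)=e(Q)=e$. Write $L=L(P)$ and $C=C(P)$. By duality of finite abelian groups, $|C|\,|C^\perp|=e^n$. Since the hull is trivial, $(\Z/e)^n=C\oplus C^\perp$. Let $\Pi'_P$ be the matrix of the projection onto $C$ along $C^\perp$. Let $\Pi_P$ be the rational matrix of the orthogonal projection onto $\R L$. Both are computable in polynomial time, and a permutation of the vertices conjugates both by the corresponding permutation matrix.

These two matrices determine $L$, because
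\[
L=\R L\cap(L+e\Z^n).
\]
Indeed, if $l+ez\in\R L$ with $l\in L$ and $z\in\Z^n$, then $z\in\overline L$, and so $ez\in L$. Thus $L(P)\sim L(Q)$ if and only if one permutation matrix conjugates $\Pi_P$ to $\Pi_Q$ and $\Pi'_P$ to $\Pi'_Q$. Color each pair $(i,j)\in[n]^2$ by the corresponding entries of the two matrices. The last condition then becomes isomorphism of edge-colored directed graphs, which reduces to $\GI$.
\end{proof}

\end{document}
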